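\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}\def\fa{\mathfrak{a}}\def\fm{\mathfrak{m}}
\def\DD{\mathcal{D}}\def\II{\mathcal{I}}\def\LL{\mathcal{L}}\def\RR{\mathcal{R}}
\def\ad{\operatorname{ad}}\def\gr{\operatorname{gr}}
\def\GK{\operatorname{GKdim}}\def\Ann{\operatorname{Ann}}
\def\la{\langle}\def\ra{\rangle}
\def\qed{\hfill$\square$\par\medskip}
\def\head#1{\par\bigskip\centerline{#1}\par\medskip}
\def\stm#1{\par\medskip\textsc{#1}\ \ }
\def\pf{\par\smallskip{\it Proof.}\ \ }
\def\rf#1{\par\noindent\hangindent4ex\hangafter1 [#1] }
\begin{document}
\begin{center}
{\large\bf Classification of Modules of Polynomial Growth over\\
Lie Algebras of Matrix Differential Operators on the Circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract} \ We classify the irreducible modules of finite
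Gelfand--Kirillov dimension over the central extension of the Lie algebra of
$N\times N$-matrix differential operators on the circle, with no grading or weight
hypothesis. They correspond bijectively to the irreducible
$S_k\times S_l$-equivariant $\DD$-modules on the tori $(\C^\times)^{k+l}$. We also
determine all modules of Gelfand--Kirillov dimension less than two, decompose
arbitrary quasifinite modules, and list the primitive ideals of the enveloping
algebra.}

\head{1. \ INTRODUCTION}

The Lie algebra $\DD^N$ of $N\times N$-matrix differential operators on the circle
underlies the conformal algebra $gc_N$. Its universal central extension
$\widehat{\DD^N}$ is, for $N=1$, the algebra $\mathcal W_{1+\infty}$ of conformal
field theory. The homogeneous components of these algebras are infinite
dimensional, and their representations have mostly been studied under the
assumption of quasifiniteness.

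The irreducible quasifinite highest weight modules were determined by Kac and Radul
[7] for $N=1$, and by Boyallian, Kac, Liberati and Yan [4] for all $N$. Su [14, 15]
showed that, apart from these and the lowest weight modules, the only irreducible
quasifinite modules are those of the intermediate series. He also found all
indecomposable uniformly bounded modules. The classification of irreducible
quasifinite modules was extended to $\mathcal W_\infty$ by Su and Xin [16], and
recently to all the subalgebras $\mathcal W_{\infty,p}$ by Chen, Chen, Liu and Su
[5]. In the conformal setting, Boyallian, Kac and Liberati [3] classified the
representations of finite growth of $gc_1$. All of these results assume a
gradation with finite dimensional components or a conformal structure. Even the
tensor product of two modules of the intermediate series lies outside their scope.

In this paper we strengthen the main theorem of [15] by removing the gradation and
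replacing uniform boundedness, which implies linear growth, with polynomial growth
of any degree. We classify the irreducible modules of polynomial growth, and all
modules of growth less than two. We deduce a decomposition of every quasifinite
module. The method is to study annihilators, and it also gives all primitive ideals
of the enveloping algebra (Theorem 2.2). To our knowledge these results are new
even for $N=1$.

\head{2. \ NOTATION AND MAIN THEOREM}

Fix $N\ge1$ and put $\partial=\frac d{dt}$, $D=t\partial$. Let $A$ be the
associative algebra spanned by the operators $t^iD^jX$ with $i\in\Z$, $j\ge0$,
$X\in gl_N$, and let $I$ be its identity. The Lie algebra
$\g=\widehat{\DD^N}=A\oplus\C C$ has the bracket
\[
[a,b]=ab-ba+\delta_{i+i',\,j+j'}(-1)^jj!\,j'!\binom{i}{j+j'+1}{\rm tr}(XY)\,C
\tag{2.1}
\]
for $a=t^i\partial^jX$ and $b=t^{i'}\partial^{j'}Y$. The elements $C$ and $I$ are
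central, and the last term of (2.1) vanishes if $i,i'\ge0$. Let $U=U(\g)$. To keep
the two products apart, we write $\la a\ra$ for $a\in A$ regarded as an element of
$U$.

In the principal gradation of $\g$, the element $t^iD^jE_{p,p'}$ has degree
$iN+p-p'$. A graded module $V=\oplus_{j\in\Z}V_j$ is {\it quasifinite} if all
$\dim V_j$ are finite, and {\it uniformly bounded} if they are bounded.

\stm{Definition 2.1.} The {\it Gelfand--Kirillov dimension} of a module $V$ over an
associative algebra $R$ is
\[
\GK V=\sup_{F,W}\ \limsup_{n\to\infty}\frac{\log\dim F^nW}{\log n},
\]
where $1\in F\subset R$ and $W\subset V$ run over finite dimensional subspaces. For
$\g$-modules we take $R=U$. We say that $V$ has {\it polynomial growth} if
$\GK V<\infty$.
\medskip

A uniformly bounded module has $\GK V\le1$. The basic examples are the $A$-modules
$V(n,\alpha)=\C^N[t,t^{-1}]\otimes\C^n$, where $\alpha$ is a Jordan block on $\C^n$
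and
\[
(t^iD^jX)(t^pv\otimes w)=t^{i+p}Xv\otimes(p+\alpha)^jw.
\]
Let $*$ be the anti-automorphism of $A$ with $t^*=t$, $D^*=-D$, $X^*=X^{\rm T}$.
Twisting $V(n,\alpha)$ by $a\mapsto-a^*$ gives a second family
$\overline V(n,\alpha)$. On both families $C$ acts by zero.

We now construct modules of higher growth. For $k,l\ge0$ and $m=k+l$, put
\[
A_{k,l}=A^{\otimes k}\otimes(A^{\rm op})^{\otimes l},\qquad G=S_k\times S_l,\qquad
B_{k,l}=(A_{k,l})^G.
\]
Write $a_{(i)}$ for $a$ placed in the $i$th factor, and $t_i=t_{(i)}$. Define a
homomorphism
\[
\rho_{k,l}:U\to B_{k,l},\qquad
\la a\ra\mapsto\sum_{i\le k}a_{(i)}-\sum_{i>k}a_{(i)},\qquad C\mapsto0,
\tag{2.2}
\]
and let $J_{k,l}$ be its kernel. Put
\[
x_i=t_i\ \ (i\le k),\qquad y_j=t_{k+j}\ \ (j\le l),\qquad
r=\prod_{i,j}(x_i-y_j)\in B_{k,l}.
\]
Let $M$ be an irreducible $B_{k,l}$-module, regarded as a $\g$-module by (2.2). We
define $L(M)$ to be the $\g$-submodule generated by $r^2M$, modulo its largest
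$\g$-submodule annihilated by $r^2$.

For example, $k=l=0$ gives the trivial module. If $kl=0$, then $L(M)=M$. If $k=l=1$
and $M$ is the bimodule $A$, then $L(M)$ is the adjoint module $A/\C I$.

Our main result is as follows.

\stm{Theorem 2.2.} {\it (i) The modules $L(M)$ are irreducible. Every irreducible
$\g$-module of polynomial growth is isomorphic to $L(M)$ for a unique pair $(k,l)$
and an irreducible $B_{k,l}$-module $M$, unique up to isomorphism. Moreover,
$\GK L(M)=\GK M$ is an integer between $k+l$ and $2(k+l)$.

(ii) Let $V$ be any $\g$-module with $\GK V<2$. Then $CV=0$ and
$V=V^0\oplus V^+\oplus V^-$, where $V^0$ is trivial, $V^+$ is a unital module over
the associative algebra $A$, and $V^-$ is the twist of such a module by
$a\mapsto-a^*$.

(iii) Every quasifinite $\g$-module is the direct sum of finitely many modules
$V(n,\alpha)$ and $\overline V(n,\alpha)$ and of a graded submodule whose
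irreducible graded subquotients are all highest or lowest weight modules.

(iv) The primitive ideals of $U$ are exactly the ideals $J_{k,l}$ with $k,l\ge0$
and the ideals $(C-c,\la I\ra-\nu)$ with $c,\nu\in\C$.}
\medskip

The algebra $B_{k,l}$ is Morita equivalent to $\DD((\C^\times)^m)\rtimes G$ (see
the discussion after Lemma 3.1). Hence the modules $M$ in (i) correspond to the
irreducible $G$-equivariant $\DD$-modules on $(\C^\times)^m$, and the
parametrization does not depend on $N$.

Parts (ii) and (iii) contain [15, Theorem 2.2], which treats the irreducible
quasifinite and the uniformly bounded modules. Part (ii) also covers non-weight
modules, such as those finitely generated over $\C[\la D\ra]$. Its bound is sharp,
since $V(1,\alpha)\otimes V(1,\beta)$ has Gelfand--Kirillov dimension $2$ and $I$
acts on it by $2$.

By (iv), the algebra $U/(C-c,\la I\ra-\nu)$ is simple unless $c=0$ and $\nu\in\Z$.
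Simplicity at nonzero central charge was proved for affine Lie algebras in [2] and
for the Virasoro algebra in [12]. Related descriptions of ideals appear in [9] for
$\mathfrak{sl}(\infty)$, in [10] for loop algebras, and in [11] for certain
quotients of the enveloping algebra of the Witt algebra.

\head{3. \ PROOF OF THEOREM 2.2}

We use three standard facts on $\C$-algebras of countable dimension (see [1, 8]).
Endomorphisms of irreducible modules are scalars, the Jacobson radical is nil, and
in the commutative case the Nullstellensatz holds.

Let $A^{(n)}={\rm span}\{t^iD^jX\mid |i|,j\le n\}$, and let $E\subset U$ be the span
of $1$, $C$ and $\la A^{(2)}\ra$. Modulo $C$ we have
\[
\begin{gathered}
{}[t^{\pm1}D,t^iX]=it^{i\pm1}X,\qquad [D^2,t^iD^jX]=t^i(2iD+i^2)D^jX,\\
[t^{-1},tD^{j+1}X]=(D^{j+1}-(D-1)^{j+1})X.
\end{gathered}
\tag{3.1}
\]
It follows that $\la A^{(n)}\ra\subset E^{2n+3}$.

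On $A^{\otimes d}$, let $\lambda_i$ and $\mu_i$ be left and right multiplication by
$t$ in the $i$th factor. These operators commute. The operator $\lambda_i-\mu_i$ is
surjective and lowers the order in the $i$th factor. For $i\ne j$, the operator
$\lambda_i-\mu_j$ multiplies principal symbols by $t_i-t_j$, so it is injective. Put
\[
\Theta_d=\prod_{i,j=1}^d(\lambda_i-\mu_j),\qquad
\pi(a_1\otimes\cdots\otimes a_d)=\la a_1\ra\cdots\la a_d\ra .
\]
Note that $\Theta_d$ commutes with $S_d$. We identify $S^dA$ with the space
$B_{d,0}$ of symmetric tensors, and $A_{k,l}$ with $A^{\otimes m}$ as a vector
space. For $u\in A^{\otimes d}$,
\[
\rho_{k,l}\,\pi(\Theta_du)=
\begin{cases}0&\text{if }d>m,\\
(-1)^l\,\Theta_m\sum_{\sigma\in S_m}\sigma u&\text{if }d=m.\end{cases}
\tag{3.2}
\]
Indeed, $\rho_{k,l}\pi(a_1\otimes\cdots\otimes a_d)$ is a sum over all ways of
placing the $a_i$ in $m$ factors. If some factor is used twice, the term contains a
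product $a_ia_j$, so it vanishes on $(\lambda_j-\mu_i)A^{\otimes d}$.

Let $\Gamma=U(\C[t])\subset U$. This is the polynomial ring in the $\la t^n\ra$,
$n\ge0$, and we regard its elements as functions of $\chi\in\C[t]^*$. For an ideal
$J$ of $U$, let $Z(J)$ be the zero set of $J\cap\Gamma$. Let $\delta_s$ be
evaluation at $s\in\C$. If $\chi=\sum n_s\delta_s$ is a finite sum with $n_s\in\Z$,
put $|\chi|=\sum|n_s|$. Define
\[
Z_{k,l}=\Big\{\sum_{i=1}^k\delta_{x_i}-\sum_{j=1}^l\delta_{y_j}\ \Big|\
x_i,y_j\in\C\Big\},\qquad g_\chi(z)=\exp\sum_{n\ge1}\chi(t^n)\frac{z^n}n .
\]
Then $\chi\in Z_{k,l}$ if and only if $\chi(1)=k-l$ and
$g_\chi,zg_\chi,\dots,z^kg_\chi$ are linearly dependent modulo polynomials of degree
at most $l$. These are polynomial conditions on $\chi$. Since $J_{k,l}\cap\Gamma$
consists of the functions vanishing on $Z_{k,l}$, we get $Z(J_{k,l})=Z_{k,l}$. In
particular, the $J_{k,l}$ are pairwise distinct.

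Let $P=\C[x,y]^G\subset B_{k,l}$. Stembridge [13] proved that an element of $P$ is a
polynomial in the sums $\sum x_i^n-\sum y_j^n$ if the substitution $x_1=y_1=s$
makes it independent of $s$. Hence
\[
rP\subset\rho_{k,l}(\Gamma),\tag{3.3}
\]
which for $kl=0$ is the usual theorem on power sums. Fix $\gamma_{k,l}\in\Gamma$
with image $r$. For $\chi\in Z_{k,l}$, we have $\gamma_{k,l}(\chi)\ne0$ exactly when
$|\chi|=m$.

We extend all adjoint actions from $\g$ to $U$. On $A^{\otimes d}$ the adjoint
action is $\rho_{d,d}$ followed by the bimodule action of $A_{d,d}$. Since
$\gamma_{d,d}$ vanishes on $Z_{j,j}$ for $j<d$,
\[
\ad\gamma_{d,d}=\Theta_d\ \text{ on }A^{\otimes d},\qquad
\ad\gamma_{d,d}=0\ \text{ on }A^{\otimes j}\text{ for }j<d.\tag{3.4}
\]

The proof consists of nine lemmas. Lemmas 3.1--3.3 classify the irreducible modules
with annihilator $J_{k,l}$. In them we write $B=B_{k,l}$, $\rho=\rho_{k,l}$,
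$R=\rho(U)$ and $q=r^2$. We also put $H=A_{k,l}\rtimes G$,
$H^{(n)}=(A^{(n)})^{\otimes m}G$ and $B^{(n)}=B\cap(A^{(n)})^{\otimes m}$. If
$e=|G|^{-1}\sum_{\sigma\in G}\sigma$, then $b\mapsto be$ identifies $B$ with $eHe$
and $B^{(n)}$ with $eH^{(n)}e$.

\stm{Lemma 3.1.} {\it There is a constant $c$ such that $1\in H^{(cn)}hH^{(cn)}$
whenever $n\ge1$ and $0\ne h\in H^{(n)}$. The same holds for $B$. In particular,
$H$ and $B$ are simple, with center $\C$.}

\pf Using $*$, we may replace $A_{k,l}$ by the algebra $A^{\otimes m}$. Write
$h=\sum h_\sigma\sigma$. After multiplying by an element of $G$, we have $h_1\ne0$.
For $\sigma\ne1$ choose $i$ with $\sigma(i)\ne i$. The map
$h\mapsto t_{\sigma(i)}h-ht_i$ preserves each component and does not raise orders.
It is injective on the identity component and acts as $\ad t_{\sigma(i)}$ on the
$\sigma$-component. Applying it $n+1$ times for each $\sigma\ne1$ leaves a nonzero
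element of $A^{\otimes m}$.

At most $mn$ commutators with the $t_i$ turn this element into a nonzero matrix of
Laurent polynomials. Multiplication by a monomial and $O(n)$ commutators with the
$\partial_{(i)}$ then give a nonzero constant matrix. This proves the claim for $H$.
For $B$, apply it to $be$ and multiply by $e$ on both sides. \qed

Thus $HeH=H$, and $B$ is Morita equivalent to $H$. The group $G$ acts on
$gl_N^{\otimes m}$ by conjugation with permutation operators. Hence $H$ is a full
matrix algebra over $\DD((\C^\times)^m)\rtimes G$.

\stm{Lemma 3.2.} {\it We have $qBq\subset R$. Moreover, there is a constant $c$
with $qB^{(n)}q\subset\rho(E^{cn})$ for all $n\ge1$.}

\pf Let $z=(x,y)$ act on $A_{k,l}$ by left multiplication, and let $z'=(x',y')$
denote the corresponding right multiplications. In this way $P\otimes P$ acts on
$B$. We have $(\lambda_1,\dots,\lambda_m)=(x,y')$ and
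$(\mu_1,\dots,\mu_m)=(x',y)$. With the notation $(x|y)=\prod_{i,j}(x_i-y_j)$, this
gives $\Theta_m=\pm\, rr'(x|x')(y|y')$.

Write $(x|y')=\sum_sf_s(x)g_s(y')$ with $f_s,g_s$ symmetric, and let $b\in B$. By
(3.2) and (3.3), $R$ contains
\[
\sum_s\rho\pi\big(\Theta_mf_s(\lambda_1,\dots,\lambda_k)b\big)\cdot rg_s(y)
=(-1)^lr'\Theta_m\sum_{\sigma\in S_m}\prod_{i\le k<j}
(\lambda_{\sigma(i)}-\lambda_j)\,\sigma b .
\]
The product vanishes unless $\sigma\in G$. Therefore
\[
r\,(Fb)\,r^2\in R\quad(b\in B),\qquad\text{where }\
F(z,z')=(x|x')(y|y')(x|y')\in P\otimes P.\tag{3.5}
\]

Fix $b\in B$ and $z_0\in\C^m$. Since $B$ is central simple, the density theorem
gives $b_i,b_i'\in B$ such that $\sum_ib_i\,r^3f\,b_i'=f(z_0)b$ for all $f$ in any
prescribed finite dimensional subspace of $P$. If this subspace is large enough,
then
\[
\sum_ir(Fb_i)r^2\cdot r(Fb_i')r^2=r\,\big(F(z,z_0)F(z_0,z')\,b\big)\,r^2 .
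\]
By (3.5), the ideal $\{f\in P\otimes P\mid r(fB)r^2\subset R\}$ thus contains
$F(z,z_0)F(z_0,z')$ for every $z_0$. These polynomials have no common zero: given
$z,z'$, choose the coordinates of $z_0$ different from theirs. So the ideal contains
$1$, and $qBq\subset rBr^2\subset R$.

Finally, write $1=\sum_ih_i\,eq^2e\,h_i'$ in $H$. Insert this sum between
consecutive factors $w_j\in H^{(1)}$ of a product $qe\,w_1\cdots w_p\,eq$. The result
is a sum of products of $p$ elements from one fixed finite dimensional subspace of
$qBq\subset R$. Since $H^{(n)}\subset(H^{(1)})^{2n}$, the second claim follows. \qed

\stm{Lemma 3.3.} {\it Every nonzero ideal of $R$ contains $q^2$. The map
$M\mapsto L(M)$ is a bijection from the isomorphism classes of irreducible
$B$-modules to those of irreducible $\g$-modules with annihilator $J_{k,l}$.
Moreover, $\GK L(M)=\GK M$ is an integer between $m$ and $2m$.}

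\pf We use a Morita context. Put $\RR=RqB$, $\LL=BqR$ and $\fa=\RR\LL$. Then $\fa$
is an ideal of $R$ contained in $\RR\cap\LL$. Simplicity of $B$ gives $\LL\RR=B$,
whence $\LL\fa=\LL$. If $0\ne z\in R$, then $qzq\ne0$, so $(qBq)z(qBq)=qBq$. Thus
every nonzero ideal of $R$ contains $\fa$, and $q^2\in\fa$. In particular, an
$R$-module is faithful if and only if $\fa$ does not annihilate it.

Let $M$ be an irreducible $B$-module, and put
$M_0=\{v\mid\LL v=0\}=\{v\mid\fa v=0\}$. For $v\notin M_0$ we have $\LL v=M$, hence
$\fa v=\RR M=RqM$. Also $\LL\RR M=M$. So $L(M)=\RR M/(\RR M\cap M_0)$ is irreducible
and faithful over $R$. Since $\fa$ annihilates $M_0$ and $M/\RR M$, it is the only
faithful irreducible subquotient of $M$.

Conversely, let $V=R/K$ be faithful and irreducible, and put
$M=\LL\otimes_RV=\LL/\LL K$. If $z\in\fa\cap\LL K$, then
$\fa z\subset\RR\LL K\subset K$, so $z\in K$. Hence the $R$-submodule
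$\fa/(\fa\cap\LL K)$ of $M$ maps onto $V$. Let $W$ be a left ideal of $B$ with
$\LL K\subset W\subset\LL$. If $\RR W\subset K$, then $W=\LL\RR W=\LL K$. Otherwise
$\RR W+K=R$, and multiplying by $\LL$ gives $W=\LL$. So $M$ is irreducible and
$L(M)\cong V$.

For any irreducible $M$, multiplication $\LL\otimes_RL(M)\to M$ is a surjection of
irreducible modules, hence an isomorphism. This proves the bijection.

Clearly $\GK L(M)\le\GK M$. Write $1=\sum u_iu_i'$ with $u_i\in\LL$, $u_i'\in\RR$.
For a finite dimensional $F\subset B$, $b\in\LL$ and $v\in L(M)$, we have
\[
F^n(b\otimes v)\subset\sum_iu_i\otimes F_1^{\,n}v,\qquad
F_1=\sum_{i,j}u_i'Fu_j+\sum_iu_i'Fb\subset R.\tag{3.6}
\]
This gives the reverse inequality. The same estimate for the pair $He$, $eH$ shows
that $\GK M=\GK(He\otimes_BM)$. The latter module is nonzero and finitely generated
over $\DD((\C^\times)^m)$, which is a quotient of the enveloping algebra of a finite
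dimensional Lie algebra. Its Gelfand--Kirillov dimension is therefore an integer
[8]. It is at most $2m$, and it is at least $m$ by Bernstein's inequality [6]. \qed

We next show that slow growth forces specific elements into the annihilator. The
counting argument is modelled on Joseph's proof of Bernstein's inequality (see [6]).
Embed $S^d\g$ in $U$ by symmetrization, and let $w\mapsto\bar w$ be the projection
$S^d\g\to S^dA$.

\stm{Lemma 3.4.} {\it Let $V$ be a $\g$-module with $\GK V<d$, where $d\ge1$. For
every $u\in S^dA$ there is $w\in S^d\g\cap\Ann V$ with $\bar w=\Theta_d^{d+2}u$.}

\pf The algebra $B_{d,d}=S^dA\otimes(S^dA)^{\rm op}$ acts on $S^dA$, and its element
$q$ acts by $\Theta_d^2$. Put $T_n=S^d(A^{(n)}+\C C)\subset E^{d(2n+3)}$.

Suppose that $w\in T_n$ and $q\bar w\ne0$. Lemma 3.1 for $B_{d,0}$ gives
$u=bq\bar w$, where $b\in B_{d,d}$ has filtration degree $O(n)$. By Lemma 3.2,
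$qbq=\rho_{d,d}(z)$ with $z\in E^{cn}$, where $c$ depends only on $d$ and $u$. Thus
\[
w'=(\ad z)w\in S^d\g\cap UwE^{cn},\qquad\overline{w'}=qu.\tag{3.7}
\]

Let $W\subset V$ be finite dimensional, so that $\dim E^nW=O(n^\kappa)$ for some
$\kappa<d$. The linear map
\[
T_n\to{\rm Hom}\big(E^{cn}W,\,E^{cn+d(2n+3)}W\big)
\]
has rank $O(n^{2\kappa})$. On the other hand, write $1=\sum b_iqb_i'$ in $B_{d,d}$.
For a constant $c'$ we have $S^d(A^{(n-c')})\subset\sum_ib_i\,q\,S^d(A^{(n)})$. So
the rank of $w\mapsto q\bar w$ on $T_n$ is at least a positive constant times
$n^{2d}$ for large $n$. Hence some $w\in T_n$ satisfies $wE^{cn}W=0$ and
$q\bar w\ne0$. By (3.7), there is $w'\in S^d\g$ with $w'W=0$ and
$\overline{w'}=qu$. As $W$ is arbitrary, we can also arrange that
$w''=(\ad\gamma_{d,d})^dw'$ annihilates any given vector of $V$.

The kernel of $S^d\g\to S^dA$ has a filtration with factors $S^jA$, $0\le j<d$. By
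(3.4) it is annihilated by $(\ad\gamma_{d,d})^d$. So $w''$ depends only on $u$, and
therefore $w''V=0$. Finally, $\overline{w''}=\Theta_d^{d+2}u$. \qed

Let $U_d$ be the PBW filtration. For an ideal $J\ni C-c$, let $\gr J$ be its
associated graded ideal in $S(A)=\gr(U/(C-c))$. We call $J$ {\it large} if
$U=U_d+J$ for some $d$. Equivalently, $\gr J$ contains $S^dA$ for some $d$.

\stm{Lemma 3.5.} {\it An ideal $J\ni C-c$ is large in each of the following cases:

(a) $\gr J\supset\Theta_d^n\,S^dA$ for some $d,n\ge1$;

(b) $J$ strictly contains $(C-c,\la I\ra-\nu)$ for some $\nu\in\C$.}

\pf (a) Consider the ideal of polynomials $f$ in $\lambda_i,\mu_i$ $(i\le4d)$ such
that $fA^{\otimes4d}$ has zero image in $S(A)/\gr J$. It contains
$\prod_{i,j\in T}(\lambda_i-\mu_j)^n$ for every set $T$ of $d$ indices.

Take a point with $\lambda_i\ne\mu_i$ for all $i$. Color the distinct values of its
coordinates red or blue, independently at random. The expected number of indices $i$
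with $\lambda_i$ red and $\mu_i$ blue is $d$. So there is a set $T$ of $d$ indices
with $\lambda_i\ne\mu_j$ for all $i,j\in T$, and the point is not a zero of our
ideal. The ideal therefore contains a power of $\prod_i(\lambda_i-\mu_i)$. This
operator is surjective, so $S^{4d}A\subset\gr J$.

(b) We may assume $J\ne U$. Choose an element of $J\setminus(C-c,\la I\ra-\nu)$ of
least degree $d$. Its symbol $w\in S^dA$ is not divisible by $I$. The space
$W=\gr J\cap S^dA$ is stable under $\rho_{d,d}(U)$. If $\Theta_d^2W\ne0$, then
Lemmas 3.1 and 3.2 give $W\supset qB_{d,d}\,qW=\Theta_d^2S^dA$, and (a) applies.

Suppose that $\Theta_d^2W=0$. Then $\prod_i(\lambda_i-\mu_i)^2W=0$. Hence the
elements of $W$, as polynomials on $A^*$, vanish at every $\xi$ which annihilates the
space $O=\ker(\ad t)^2$ of operators of order at most $1$. We shall derive a
contradiction.

If $b\notin\C I$, then $[A,b]$ contains operators of arbitrarily large order. Indeed,
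use $[D^n,b]$ if $[D,b]\ne0$. Otherwise $b=Y(D)$ is a matrix polynomial, and we use
$[tD^nX,b]=tD^n(XY(D)-Y(D+1)X)$ with a suitable $X$.

Write $w$ as a polynomial in linearly independent elements $I,b_1,\dots,b_p$. We
claim that there are $a_1,\dots,a_p\in A$ and $\xi\in O^\perp$ such that the matrix
$(\xi([a_i,b_j]))$ is invertible. Suppose this has been achieved for $p-1$. Adding to
$b_p$ a combination of the other $b_j$, we may assume $\xi([a_i,b_p])=0$ for $i<p$.
Choose $a_p$ with $[a_p,b_p]$ outside $O+{\rm span}\{[a_i,b_j]\mid i<p,\,j\le p\}$.
Without changing $\xi$ on this subspace, we can make $\xi([a_p,b_p])\ne0$. This
proves the claim.

After a linear change of the $a_i$, we have $\xi([a_i,b_j])=\delta_{i,j}$. Expand
$w|_{I=0}$ in powers of the $b_j-\xi(b_j)$, and let $(n_1,\dots,n_p)$ be the exponent
of a nonzero term of least total degree. Then $\prod_j(\ad a_j)^{n_j}w\in W$ does not
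vanish at $\xi$, which is the desired contradiction. \qed

Let $\Omega=\Gamma\otimes\Gamma$ act on $U$ by left and right multiplication. We
regard its elements as functions of a pair $(\chi,\chi')$. For $\gamma\in\Gamma$, the
operator $\ad\gamma$ is then the action of $\gamma(\chi-\chi')$. If $J=\Ann V$ with
$V$ irreducible, then for $\omega\in\Omega$,
\[
\omega\text{ annihilates a nonzero ideal of }U/J\ \Longrightarrow\
\omega=0\text{ on }Z(J)\times Z(J).\tag{3.8}
\]
Indeed, such an ideal acts densely on $V$. If $\omega=\sum\gamma_i\otimes\gamma_i'$,
it follows that $\sum\gamma_iz\gamma_i'=0$ for every operator $z$ of rank one on $V$.
So $\omega$ is zero in ${\rm End}\,V\otimes{\rm End}\,V$, and hence in
$(\Gamma/(J\cap\Gamma))^{\otimes2}$.

\stm{Lemma 3.6.} {\it Let $J$ be a large primitive ideal. Then $C\in J$, and there
are $k,l$ such that $Z(J)\subset Z_{k,l}$ and $Z(J)$ contains points $\chi_0,\chi_0'$
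with disjoint supports and $|\chi_0|=|\chi_0'|=k+l$.}

\pf Let $C-c\in J$ and $U=U_d+J$, and put $Z=Z(J)\ne\emptyset$. If $\gamma\in\Gamma$
vanishes on $Z_{d,d}$, then $\ad\gamma$ annihilates $S^jA$ for $j\le d$. So
$\ad\gamma^{d+1}$ annihilates $U/J$, and (3.8) gives
\[
\chi-\chi'\in Z_{d,d}\qquad\text{for all }\chi,\chi'\in Z.\tag{3.9}
\]

We have $[\la t^{-1}\ra,\gamma]=-NC\,\partial\gamma/\partial\la t\ra$ for
$\gamma\in\Gamma$. If $c\ne0$, then $Z$ is therefore stable under adding the
functional $\varepsilon:f\mapsto f'(0)$. But $g_\varepsilon=e^z$ is not rational,
contrary to (3.9). So $c=0$.

The derivation $\ad\partial$ of $\Gamma$ is locally nilpotent and preserves
$J\cap\Gamma$. Hence $Z$ is stable under the translations of $t$. For $\chi\in Z$ put
$\hat\chi=\sum\chi(t^n)z^n/n!$, and let $\mathcal E=\oplus_{s\in\C}\Z e^{sz}$. By
(3.9), $h_s=(e^{sz}-1)\hat\chi$ lies in $\mathcal E$ for all $s\in\C$. Now
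\[
(e^{\sqrt2z}-1)h_1=(e^z-1)h_{\sqrt2},
\]
and $e^{\sqrt2z}-1$ is not a zero divisor in the group ring
$\mathcal E/(e^z-1)=\Z[\C/\Z]$. So $h_1\in(e^z-1)\mathcal E$, that is,
$\hat\chi\in\mathcal E$. Thus $\chi$ is a finite integral combination of the
$\delta_s$. Applying (3.9) to $\chi$ and a distant translate gives $|\chi|\le d$.

Choose $\chi_0\in Z$ with $|\chi_0|$ maximal, and define $k,l$ by $k+l=|\chi_0|$ and
$k-l=\chi_0(1)$. Since $\la I\ra$ is a scalar modulo $J$, the value $\chi(1)$ is
constant on $Z$. Hence $Z\subset Z_{k,l}$. For $\chi_0'$ take a distant translate of
$\chi_0$. \qed

\stm{Lemma 3.7.} {\it In the situation of Lemma 3.6, $J=J_{k,l}$.}

\pf Put $m=k+l$, $\rho=\rho_{k,l}$, $K=J\cap J_{k,l}$ and $Q=U/K$. Then $C\in K$ and
$Z(K)=Z_{k,l}$. The ideal $J_{k,l}$ is large by (3.2) and Lemma 3.5(a). So is $K$,
because $\gr K\supset\gr J\cdot\gr J_{k,l}$. Let $Q_d$ be the image of
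$\Gamma U_d=U_d\Gamma$ in $Q$, with $Q_{-1}=0$. Let $\fm\subset\Omega$ be the maximal
ideal of the point $(\chi_0,\chi_0')$. We shall find an element of
$\Omega\setminus\fm$ which annihilates $J_{k,l}/K$.

\smallskip{\it Step 1: relations in $Q$.} By (3.3) there are
$\varphi,\psi\in\Gamma[s]$, of degrees $k$ and $l$, whose images under $\rho$ are
$r\prod(s-x_i)$ and $r\prod(s-y_j)$. Consider the map $\Gamma\otimes A\to Q$,
$\gamma\otimes a\mapsto\gamma\la a\ra$. Let $\II$ be the ideal of those
$h\in\Gamma[\lambda,\mu]$ for which this map vanishes on $h(\Gamma\otimes A)$.

For $f\in\C[t]$, right multiplication by $\la f\ra$ in $Q$ corresponds to
multiplication by $\la f\ra-f(\lambda)+f(\mu)$. So $\II$ contains $\gamma(\chi)$ and
$\gamma(\chi-\delta_\lambda+\delta_\mu)$ for all $\gamma\in K\cap\Gamma$. At a zero of
$\II$, both $\chi$ and $\chi-\delta_\lambda+\delta_\mu$ therefore lie in $Z_{k,l}$. If
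$\varphi(\lambda)\psi(\mu)(\lambda-\mu)$ were nonzero there, we would have
$|\chi|=m$ and $|\chi-\delta_\lambda+\delta_\mu|=m+2$, which is impossible. Hence a
power of this polynomial lies in $\II$. As $\lambda-\mu$ is surjective,
\[
(\varphi(\lambda)\psi(\mu))^n\in\II\qquad\text{for all large }n.\tag{3.10}
\]
The same argument applies to the map $a\otimes\gamma\mapsto\la a\ra\gamma$, with
$\lambda$ and $\mu$ interchanged. Fix an $n\ge1$ which works for both maps.

We now regard $\varphi,\psi$ as elements of $\Omega[s]$ through the left copy of
$\Gamma$, and write $\varphi',\psi'$ for the right copies. Define $\Omega$-linear
maps $\ell,\ell':\Omega[s]\to\Omega$ by $\ell(s^j)=\la t^j\ra\otimes1$ and
$\ell'(s^j)=1\otimes\la t^j\ra$.

The $\Omega$-linear extension of $\pi$ induces an $S_d$-invariant surjection
\[
\pi_d:\Omega\otimes A^{\otimes d}\to Q_d/Q_{d-1}.
\]
Put $\Omega_d=\Omega[\lambda_1,\mu_1,\dots,\lambda_d,\mu_d]$ and
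$\II_d=\{h\in\Omega_d\mid\pi_d\circ h=0\}$. This is an $S_d$-stable ideal. For all
$i\le d$ and $f\in\Omega[s]$ it contains
\begin{gather}
(\varphi(\lambda_i)\psi(\mu_i))^n,\qquad(\psi'(\lambda_i)\varphi'(\mu_i))^n,
\tag{3.11}\\
\ell((\varphi\psi)^nf),\qquad\ell'((\varphi'\psi')^nf),\tag{3.12}\\
\ell(f)-\ell'(f)-\textstyle\sum_j(f(\lambda_j)-f(\mu_j)).\tag{3.13}
\end{gather}
Here (3.11) comes from (3.10) and its right-hand version, applied to the first and
last factors. Applying them to $a\in\C[t]$ gives (3.12). Finally, (3.13) is the
Leibniz rule.

\smallskip{\it Step 2: only the degree $m$ survives at $\fm$.} Let $\Lambda_d$ be the
localization of $\Omega_d/\II_d$ at $\Omega\setminus\fm$. Over $\Omega_\fm$, the
polynomials $\varphi,\psi,\varphi',\psi'$ have invertible leading coefficients and
are pairwise coprime modulo $\fm$. So they are pairwise comaximal in
$\Omega_\fm[s]$. By (3.11), the element $(\varphi\psi')(\lambda_i)^n$ of $\Lambda_d$
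is annihilated by both $\psi(\mu_i)^n$ and $\varphi'(\mu_i)^n$. This and the
symmetric argument give
\[
(\varphi\psi')(\lambda_i)^n=(\psi\varphi')(\mu_i)^n=0\quad\text{in }\Lambda_d.
\tag{3.14}
\]
Thus $\Lambda_d$ is finite over $\Omega_\fm$, and its maximal ideals lie over $\fm$.
By (3.11), at each maximal ideal every index $i$ is of one of two types:
\[
(+)\quad\varphi(\lambda_i)=\varphi'(\mu_i)=0,\qquad\qquad
(-)\quad\psi'(\lambda_i)=\psi(\mu_i)=0.
\]
By (3.13) we also have $\chi_0-\chi_0'=\sum_i(\delta_{\lambda_i}-\delta_{\mu_i})$
there. Comparing the masses on the positive and negative supports of $\chi_0$ shows
that exactly $k$ indices have type $(+)$ and exactly $l$ have type $(-)$.

Hence $\Lambda_d=0$ for $d\ne m$, and $Q_d/Q_{d-1}$ is then annihilated by an element
of $\Omega\setminus\fm$. Since $K$ is large,
\[
\omega_0Q\subset Q_m\qquad\text{for some }\omega_0\in\Omega\setminus\fm.\tag{3.15}
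\]

\smallskip{\it Step 3: the action of $\Omega$ in degree $m$.} Congruences in this
step are modulo $\II_m$. By comaximality there are $\omega_1\in\Omega\setminus\fm$
and $p\in(\varphi'\psi')^n\Omega[s]$ with $\omega_1-p\in(\varphi\psi)^n\Omega[s]$.
Substituting $pf$ in (3.13) and using (3.12), we get
\[
\omega_1\ell(f)\equiv\sum_i\big(p(\lambda_i)f(\lambda_i)-p(\mu_i)f(\mu_i)\big).
\tag{3.16}
\]
By (3.14), $\epsilon_i=p(\lambda_i)/\omega_1$ and $p(\mu_i)/\omega_1$ are idempotents
of $\Lambda_m$. At a maximal ideal their values are $1,0$ if $i$ has type $(+)$, and
$0,1$ if $i$ has type $(-)$. Idempotents are determined by these values. Therefore
$\eta_0=\prod_{i\le k}\epsilon_i\prod_{i>k}(1-\epsilon_i)$ satisfies
$\sum_{\sigma\in S_m}\sigma\eta_0=k!\,l!$ and
\[
\big(p(\lambda_i)\eta_0,\ p(\mu_i)\eta_0\big)=
\begin{cases}(\omega_1\eta_0,\,0)&\text{if }i\le k,\\
(0,\,\omega_1\eta_0)&\text{if }i>k.\end{cases}
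\]
Clear the denominators in these finitely many equations, and then apply (3.16). We
obtain $\eta\in\Omega_m$ and $\omega_2\in\Omega\setminus\fm$ such that
$\sum_\sigma\sigma\eta\equiv\omega_2$ and, for all $f\in\C[s]$ simultaneously,
\[
\eta\,\ell(f)\equiv\eta\Big(\sum_{i\le k}f(\lambda_i)-\sum_{i>k}f(\mu_i)\Big),\qquad
\eta\,\ell'(f)\equiv\eta\Big(\sum_{i\le k}f(\mu_i)-\sum_{i>k}f(\lambda_i)\Big).
\]
The second congruence follows from the first and (3.13). The expressions in
parentheses are left and right multiplication by $\rho\la f(t)\ra$ on $A_{k,l}$. So if
$\tilde\omega\in\C[\lambda_1,\dots,\mu_m]$ denotes the operator by which
$\omega\in\Omega$ acts on $A_{k,l}$ through $\rho$, then
\[
\eta\,\omega\equiv\eta\,\tilde\omega\qquad\text{for all }\omega\in\Omega.\tag{3.17}
\]

\smallskip{\it Step 4: conclusion.} Put $\theta=\gamma_{m,m}(\chi-\chi')\in\Omega$.
Then $\theta\notin\fm$, because $|\chi_0-\chi_0'|=2m$. By (3.4), $\theta Q_{m-1}=0$,
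and $\theta\pi(u)=\pi(\Theta_mu)$ in $Q$ for $u\in A^{\otimes m}$.

Let $z\in Q_m$ with $\rho(z)=0$. We can write $\theta z=\pi(\zeta)$, where
$\zeta=\sum_j\beta_j\otimes\Theta_mu_j$ with $\beta_j\in\Omega$ and $u_j\in S^mA$.
Applying $\rho$ and (3.2) gives $\sum_j\tilde\beta_j\Theta_mu_j=0$. By (3.17),
$\pi_m(\eta\zeta)=0$. Since $\zeta$ and $\pi_m$ are $S_m$-invariant,
\[
\omega_2\pi_m(\zeta)=\sum_\sigma\pi_m\big((\sigma\eta)\zeta\big)
=m!\,\pi_m(\eta\zeta)=0.
\]
Thus $\omega_2\theta z\in Q_{m-1}$, and $\omega_2\theta^2z=0$.

Together with (3.15), this shows that $\omega_0\omega_2\theta^2$ maps $J_{k,l}$ into
$J$. This element does not vanish at $(\chi_0,\chi_0')$, so (3.8) forces
$J_{k,l}\subset J$. If the inclusion were strict, Lemma 3.3 would give
$\gamma_{k,l}^4\in J$. This is impossible, since $\gamma_{k,l}(\chi_0)\ne0$. \qed

\stm{Lemma 3.8.} {\it A module $V$ with $\GK V<2$ has the form stated in Theorem
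2.2(ii).}

\pf By Lemmas 3.4--3.7, every primitive ideal containing $\Ann V$ is some $J_{k,l}$.
Apply Lemma 3.4 with $d=2$ and $u$ a multiple of $\partial^4\otimes\partial^4$. It
gives $w\in S^2\g\cap\Ann V$ with $\bar w=(t_1-t_2)^8$. Since
$\rho_{k,l}(w)=2\sum_{i<j}\pm(t_i-t_j)^8$, only $k+l\le1$ can occur.

We compute in $Q=U/\Ann V$, whose Jacobson radical $\mathcal N$ is nil. The central
element $\nu=\la I\ra$ satisfies $\nu^3-\nu\in\mathcal N$. After splitting $V$ into
three summands, we may assume that $V\ne0$ and that $\nu-\nu_0$ is nilpotent, with
$\nu_0=0$, $1$ or $-1$. Then $Q/\mathcal N$ is $\C$, $A$ or $A^{\rm op}$
respectively, by way of (2.2).

If $\nu_0=0$, then $\la D\ra$ is nilpotent. Hence $\la t^iD^jX\ra=0$ for $i\ne0$,
since $\ad D$ multiplies this element by $i$. These elements generate $\g$, so $V$ is
trivial.

Let $\nu_0=\pm1$. Put $x=\nu^{-1}\la t\ra$ and $y=\nu^{-1}\la\partial\ra$, so that
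$[y,x]=\nu^{-1}$. Modulo $\mathcal N$, the element $x$ is invertible and
$h=\la D\ra-\nu xy$ is a scalar. So $x$ is invertible in $Q$, and $[h,\cdot\,]$ is
nilpotent. Consequently, if $z\in Q$ commutes with $x,y$ and $[\la D\ra,z]=nz$ with
$n\ne0$, then $z=0$. By induction on $n\ge0$, this applies to the differences of the
two sides in
\[
\la t^nX\ra=x^n\la X\ra,\qquad\la\partial^nX\ra=y^n\la X\ra,\tag{3.18}
\]
and proves these equalities. Now $0=[\la t^2\ra,\la t^{-1}\ra]=2NCx$, so $C=0$ in
$Q$.

Whenever $[y,x]=\hbar$ is central, direct expansion gives
\[
16\hbar\,[y^3,x^3]-3[y^2,[y^2,x^4]]=24\hbar^4 .
\]
In particular, $16[\partial^3,t^3]-3[\partial^2,[\partial^2,t^4]]=24I$ in $\g$. By
(3.18), the image of this relation in $Q$ reads $24\nu^{-1}=24\nu$. Hence
$\nu=\nu_0$. Twisting by $a\mapsto-a^*$ if necessary, we may assume $\nu=1$.

The relation $[\partial^2,t^2X]=4DX+2X$ now gives $\la DX\ra=xy\la X\ra$. Then
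$[\partial X,tY]=D[X,Y]+XY$ gives $\la X\ra\la Y\ra=\la XY\ra$. So there is a unital
algebra homomorphism $\Phi:A\to Q$ with $t\mapsto x$, $\partial\mapsto y$ and
$X\mapsto\la X\ra$.

The elements $a$ with $\Phi(a)=\la a\ra$ form a Lie subalgebra of $A$. It contains
$\partial^2$ and all $t^nX$ with $n\ge0$, hence all operators with polynomial
coefficients. It also contains $t^{-1}$, because
\[
-1=[\la t^2\partial\ra,\la t^{-1}\ra]=x\,[xy,\la t^{-1}\ra]=-x\la t^{-1}\ra .
\]
So it contains $t^{-1}X=[t^{-1},DX]$, and by (3.1) it is all of $A$. \qed

The last lemma is the only place where we use a result of [15]. By Lemma 3.1 of that
paper, an irreducible quasifinite $\g$-module with no highest or lowest weight vector
is uniformly bounded.

\stm{Lemma 3.9.} {\it A quasifinite module $V$ decomposes as stated in Theorem
2.2(iii).}

\pf The elements $C$ and $\tau=\la t\ra\la t^{-1}\ra$ commute and preserve each
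$V_j$. On $U/CU$, the commutator with $\tau$ lowers the total order of a product of
differential operators. So it is locally nilpotent on $U/C^nU$ for every $n$. Hence,
inside the generalized kernel of $C$, the generalized eigenspaces of $\tau$ are
submodules. Let $V'$ be the sum of those with nonzero eigenvalue. Let $V''$ be the sum
of the one with eigenvalue zero and of the generalized eigenspaces of $C$ with nonzero
eigenvalue. Then $V=V'\oplus V''$.

On $V'$, both $\tau$ and $\la t^{-1}\ra\la t\ra=\tau-NC$ are invertible. Thus
$\dim V'_{j+N}=\dim V'_j$, and Lemma 3.8 gives $V'=V^+\oplus V^-$. The space
$W=\oplus_{0\le j<N}E_{1,1}V_j^+$ is finite dimensional and stable under $D$, and
$V^+\cong\C^N[t,t^{-1}]\otimes W$. The Jordan decomposition of $D$ on $W$ expresses
$V^+$ as a finite direct sum of modules $V(n,\alpha)$. After twisting, the same
argument applies to $V^-$.

Suppose that an irreducible graded subquotient of $V''$ is neither a highest nor a
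lowest weight module. Then it is nontrivial, and it is uniformly bounded by the result
quoted above. By Lemma 3.8, $C=0$ and $\tau=1$ on it. This contradicts the definition
of $V''$. \qed

We can now finish the proof of Theorem 2.2. Parts (ii) and (iii) are Lemmas 3.8 and
3.9. The annihilator of an irreducible module of polynomial growth is large by Lemmas
3.4 and 3.5(a). By Lemma 3.7 it equals $J_{k,l}$ for a unique pair $(k,l)$. So (i)
follows from Lemma 3.3.

For (iv), a primitive ideal contains some $(C-c,\la I\ra-\nu)$. If it is strictly
larger, it is some $J_{k,l}$ by Lemmas 3.5(b) and 3.7. Each $J_{k,l}$ is primitive by
Lemma 3.3. Finally, given $c$ and $\nu$, put $\chi(f)=\nu f(0)+f'(0)$. Induce the
character $(\chi,c)$ from $\C[t]\oplus\C C$ to $\g$, and let $J$ be the annihilator of
an irreducible quotient. Then $\chi\in Z(J)$, but $\chi$ lies in no $Z_{k,l}$ because
$g_\chi=e^z$. Hence $J=(C-c,\la I\ra-\nu)$. \qed

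\stm{Remark 3.10.} No nontrivial irreducible highest or lowest weight module $V$
occurs in Theorem 2.2(i). Otherwise $V=L(M)$ with $m\ge1$, and by (3.6) the graded
module $M=\LL\otimes_RV=\sum_iu_i\otimes V$ would be bounded on one side. But
$t_1\cdots t_m\in B_{k,l}$ is invertible and has positive degree. So every such $V$
has infinite Gelfand--Kirillov dimension, and its annihilator is generated by central
elements.

\head{REFERENCES}
\small
\rf{1} S.~A.~Amitsur, Algebras over infinite fields, {\it Proc.~Amer.~Math.~Soc.}
{\bf7} (1956), 35--48.
\rf{2} R.~Biswal and S.~J.~Sierra, Ideals in enveloping algebras of affine Kac--Moody
algebras, {\it Algebra Number Theory} {\bf19} (2025).
\rf{3} C.~Boyallian, V.~G.~Kac and J.~I.~Liberati, Finite growth representations of
infinite Lie conformal algebras, arXiv:math/0210161.
\rf{4} C.~Boyallian, V.~G.~Kac, J.~I.~Liberati and C.~H.~Yan, Quasifinite highest
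weight modules of the Lie algebra of matrix differential operators on the circle,
{\it J.~Math.~Phys.} {\bf39} (1998), 2910--2928.
\rf{5} H.~Chen, Y.~Chen, Y.~Liu and Y.~Su, Quasifinite modules for polynomial ideals
of differential operators on the circle, arXiv:2612.17095.
\rf{6} S.~C.~Coutinho, {\it A primer of algebraic $D$-modules}, Cambridge University
Press, 1995.
\rf{7} V.~G.~Kac and A.~Radul, Quasifinite highest weight modules over the Lie algebra
of differential operators on the circle, {\it Comm.~Math.~Phys.} {\bf157} (1993),
429--457.
\rf{8} J.~C.~McConnell and J.~C.~Robson, {\it Noncommutative Noetherian rings},
revised edition, American Mathematical Society, Providence, 2001.
\rf{9} I.~Penkov and A.~Petukhov, Primitive ideals of $U(\mathfrak{sl}(\infty))$,
{\it Bull.~London Math.~Soc.} {\bf50} (2018).
\rf{10} A.~V.~Petukhov and S.~J.~Sierra, Ideals in enveloping algebras of loop
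algebras, arXiv:2610.22040.
\rf{11} T.~A.~Pham, Ideals of homomorphic images of the enveloping algebra of the Witt
algebra, arXiv:2610.01913.
\rf{12} T.~A.~Pham and H.~Tan, Nonzero central quotients of the Virasoro enveloping
algebra are simple, arXiv:2611.33310.
\rf{13} J.~R.~Stembridge, A characterization of supersymmetric polynomials,
{\it J.~Algebra} {\bf95} (1985), 439--444.
\rf{14} Y.~Su, Classification of quasifinite modules over the Lie algebras of Weyl
type, {\it Adv.~Math.} {\bf174} (2003), 57--68.
\rf{15} Y.~Su, Classification of quasifinite modules over Lie algebras of matrix
differential operators on the circle, {\it Proc.~Amer.~Math.~Soc.} {\bf133} (2005),
1949--1957.
\rf{16} Y.~Su and B.~Xin, Classification of quasifinite $W_\infty$-modules,
arXiv:math/0511523.
\end{document}
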